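# The index of singular integral operators with amenable groups of slowly oscillating shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study operators $A_+P+A_-Q+J$ on $L^p$, $1<p<\infty$, where $P,Q$ come from the weighted Cauchy integral on the half-line and $A_\pm$ are functional operators with slowly oscillating matrix coefficients and shifts. We prove a Fredholm criterion and an index formula when $A_\pm$ lie in the norm-closed algebras of two arbitrary countable, amenable, topologically free groups of $C^1$ shifts. The index is the sum of a winding number, a local integral and a boundary invariant. We also show that the criterion fails for general groups of shifts.

## 1. Known results and new results

### 1.1. Previous work

A. Karlovich, Yu. Karlovich and Lebre [1] proved that
$$(I-cU_\alpha)P_2^++(I-dU_\beta)P_2^-$$
is Fredholm of index zero on $L^p(\mathbb R_+)$ if the data are slowly oscillating and $\limsup|c|<1$, $\limsup|d|<1$ at $0$ and $\infty$.

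The best later results known to us for $A_+P_\gamma^++A_-P_\gamma^-$ with such data are scalar, with one fixed-point-free shift in each of $A_\pm$.

* For binomials $A_+=aI-bU_\alpha$ and $A_-=cI-dU_\beta$ there are a Fredholm criterion and an index formula [2, 3].
* For absolutely convergent series $A_+=\sum a_kU_\alpha^k$ and $A_-=\sum b_kU_\beta^k$ there are criteria for one-sided and two-sided Fredholmness [4, 5], based on [6]. We know of no index formula for this class.

In related settings, the local-trajectory method gives Fredholm criteria on $L^2$ for amenable groups [7, 8]. Index formulas for smooth operators with shifts on closed manifolds are surveyed in [9].

### 1.2. Setting

Fix $1<p<\infty$ and $n\ge1$. We use the isometry $f\mapsto e^{s/p}f(e^s)$ to pass from the half-line to $X=L^p(\mathbb R,\mathbb C^n)$.

**Coefficients.** Let $SO$ be the algebra of bounded continuous functions $a$ with $\sup_{|r|\le1}|a(s+r)-a(s)|\to0$ as $|s|\to\infty$. Then $SO=C(M)$, where $M=\mathbb R\cup\Delta$ and $\Delta=\Delta_-\cup\Delta_+$ consists of the fibres over $-\infty$ and $+\infty$.

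For $\phi\in C(\Delta)$ put $[\phi]_{-R}^R=\phi(R)-\phi(-R)$, using any continuous extension to $M$. This is well defined up to $o(1)$ as $R\to\infty$. The increment of a continuous argument is written $[\arg\phi]_a^b$.

**Shifts.** Let $\mathcal G$ be the group of $C^1$ diffeomorphisms $g(s)=s+\omega_g(s)$ with $\omega_g$ bounded and $\omega_g'\in C_0(\mathbb R)$. Its fixed-point-free elements are exactly the slowly oscillating shifts of [1], by Lemmas 2.2 and 2.3 there. Composing with a large translation shows that they generate $\mathcal G$. We write
$$sg=g(s),\qquad gh=h\circ g,\qquad U_gf=(g')^{1/p}f\circ g,$$
so that $U_gU_h=U_{gh}$. For a subgroup $G$, let $\mathfrak F_G$ be the norm closure of the finite sums $\sum_{g\in G}a_gU_g$ with $a_g\in SO^{n\times n}$. Put $\mathfrak F=\mathfrak F_{\mathcal G}$.

**Operators.** Let $m(D)$ be the Fourier multiplier taking $e^{ixs}$ to $m(x)e^{ixs}$. For $0<1/p+\operatorname{Re}\gamma<1$, the operators $P_\gamma^\pm$ become
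$$P=q(D),\qquad Q=I-P,\qquad q(x)=\tfrac12\big(1+\coth\pi(x+i/p+i\gamma)\big).$$
The case treated in [1] is $\gamma=1/2-1/p$.

Let $\mathfrak J$ be the closed span of the compact operators and the operators $aC_k$, where $a\in SO^{n\times n}$ and $C_k$ is convolution with $k\in L^1$. We study
$$T=A_+P+A_-Q+J,\qquad A_\pm\in\mathfrak F,\quad J\in\mathfrak J.\tag{1}$$

The *symbol* $\hat T(\xi,x)$ on $\Delta\times\mathbb R$ is the continuous homomorphism that vanishes on compact operators and sends
$$a\mapsto a(\xi),\qquad U_g\mapsto e^{i\omega_g(\xi)x},\qquad m(D)\mapsto m(x).$$
Lemma 4 shows that it is well defined.

### 1.3. Results

**Theorem 1 (arbitrary shifts).** *To every $A$ invertible in $\mathfrak F$ one can assign a real function $W_R(A)$, defined up to $o(1)$ as $R\to\infty$, with the following properties. Up to $o(1)$,*
$$\begin{gathered}W_R(AB)=W_R(A)+W_R(B),\qquad W_R(aU_g)=[\arg\det a]_{-R}^R,\\ W_R(e^B)=[\operatorname{Im}\operatorname{tr}\hat B(\cdot,0)]_{-R}^R.\end{gathered}\tag{2}$$
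*If $A_\pm$ are invertible in $\mathfrak F$ and $\det\hat T$ has no zeros, then $T$ is Fredholm and*
$$2\pi\operatorname{Ind}T=\lim_{R\to\infty}\Big(W_R(A_-)-W_R(A_+)+[\nu]_{-R}^R\Big),\tag{3}$$
*where*
$$\nu(\xi)=\Big[\arg\frac{\det\hat T(\xi,\cdot)}{\det\hat A_-(\xi,\cdot)}\Big]_{-\infty}^0+\Big[\arg\frac{\det\hat T(\xi,\cdot)}{\det\hat A_+(\xi,\cdot)}\Big]_0^{\infty}.$$

Call $G\subset\mathcal G$ *admissible* if it is countable and amenable and no $g\ne e$ fixes an interval pointwise. The cyclic groups of [1–6] are admissible. So is the noncommutative group of maps $\operatorname{arsinh}(\lambda\sinh s+\mu)$ with $\lambda\in\mathbb Q_{>0}$, $\mu\in\mathbb Q$, which has interior fixed points and preserves no Riemannian metric.

**Theorem 2 (criterion).** *Let $G_\pm$ be admissible and $A_\pm\in\mathfrak F_{G_\pm}$. Then $T$ is Fredholm if and only if $A_\pm$ are invertible on $X$ and $\det\hat T$ has no zeros. In that case $A_\pm^{-1}\in\mathfrak F_{G_\pm}$, so (3) holds.*

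No relation between $G_+$ and $G_-$ is required. For $G_+=G_-=G$, the theorem covers the whole Banach algebra generated by $\mathfrak F_G$ and $P$.

It remains to compute $W_R$. Call a finite sum $A=\sum a_gU_g$ *regular* if each $a_g$ is bounded and $C^1$ with $a_g'\in C_0$. Its *orbit matrices* $A(s)$ act on $\ell^p(G,\mathbb C^n)$ and have entries
$$A(s)_{h,hg}=a_g(sh).\tag{4}$$

Let $\mathcal B$ be the closed span of the right translations $(u_gv)(h)=v(hg)$ on $\ell^p(G)$. Put $A[s]=\sum a_g(s)u_g\in M_n(\mathcal B)$. Matrices over $\mathcal B$ carry two bounded traces,
$$\tau\Big(\sum c_gu_g\Big)=\operatorname{tr}c_e,\qquad\varepsilon\Big(\sum c_gu_g\Big)=\sum\operatorname{tr}c_g.$$
If a piecewise $C^1$ path $w_r$ of invertible matrices over $\mathcal B$ joins $u\oplus I$ to $v\oplus I$, put
$$\rho(u,v)=\int(\tau-\varepsilon)(\dot w_rw_r^{-1})\,dr .$$

**Theorem 3 (local formula).** *Let $G$ be admissible and let $A\in\mathfrak F_G$ be regular and invertible. Then all $A(s)$ are invertible. For large $R$ the number $\rho(A[-R],A[R])$ is defined and independent of the path, and*
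$$W_R(A)=\operatorname{Im}\Big(\int_{-R}^R\theta_A(s)\,ds-\rho(A[-R],A[R])\Big)+o(1),\tag{5}$$
*where*
$$\theta_A(s)=\sum_g\operatorname{tr}\big(a_g'(s)\,(A(s)^{-1})_{g,e}\big).$$

Regular operators are dense, by mollification. So every invertible $A\in\mathfrak F_G$ equals $A_0e^B$, where $A_0$ is any sufficiently close regular operator and $B=\log(A_0^{-1}A)$. Thus **(2), (3) and (5) give the index of every Fredholm operator in Theorem 2.** For commutative groups, Corollary 11 evaluates $\rho$ without a path. This gives in particular the index for the class of [4, 5].

Theorems 1 and 3 are the main new results. Theorem 2 extends the two-sided criterion of [4, 5] to systems, norm closures and groups. Proposition 13 shows that it needs some hypothesis on the groups. We do not claim (5) for non-admissible groups.

The integral in (5) is a pairing with Connes' transverse fundamental class, and Step 1 of Section 6 uses his 1-trace argument [10]. The invariant $\rho$ is a de la Harpe–Skandalis determinant [11]. We use standard K-theory of Banach algebras [12]; other cited results are stated where needed.

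## 2. The calculus

Let $\mathcal V$ be the absolutely continuous functions of finite variation. For $m\in\mathcal V$ one has $\|m(D)\|\le C_p(\|m\|_\infty+\operatorname{Var}m)$, and $m(D)$ lies in the closed unital algebra generated by the Cauchy operator of the half-line [4, Theorems 4.1, 4.2].

That algebra commutes modulo compact operators with $SO$ and with the fixed-point-free shifts [1, Lemma 2.8], hence with $\mathfrak F$. By density, every $C_k$ does too, and $m(D)\in\mathfrak J$ when $m(\pm\infty)=0$. In particular $P^2-P\in\mathfrak J$.

**Lemma 4.**

(a) *The operators (1) form an algebra, in which the coefficients $A_+$ multiply and so do the $A_-$.*

(b) *The symbol is a well-defined contractive homomorphism. If $T$ is Fredholm, $\det\hat T$ has no zeros.*

(c) *If $A_\pm$ are invertible in $\mathfrak F$ and $\det\hat T$ has no zeros, then $T$ is Fredholm.*

*Proof.* (a) Given the facts above, it suffices to show $U_gC_k\in\mathfrak J$ for $k\in C_c$. Its kernel is $g'(s)^{1/p}k(s+\omega_g(s)-t)$. Take a finite partition of unity $\phi_j$ on the range of $\omega_g$, with $\phi_j$ supported close to a point $c_j$. The kernels
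$$\sum_jg'(s)^{1/p}\phi_j(\omega_g(s))\,k(s+c_j-t)$$
define elements of $\mathfrak J$. They approximate the given kernel uniformly and are supported in a fixed strip $|s-t|\le C$. Hence they approximate it in operator norm.

(b) Take $\psi\in C_c^\infty$ with $\|\psi\|_p=1$, and put $w(s)=\delta^{1/p}\psi(\delta(s-r))e^{ixs}$. For $v\in\mathbb C^n$,
$$\lim_{\delta\to0}\ \limsup_{\mathbb R\ni r\to\xi}\|T(wv)-w\hat T(\xi,x)v\|=0.\tag{6}$$
Indeed, as $r\to\xi$, the packet $w$ tends weakly to zero, $a$ acts on it as $a(\xi)$, and $U_g$ acts as translation by $\omega_g(\xi)$. As $\delta\to0$, each of our multipliers acts as its value at $x$. So (6) holds for the generators, and it passes to sums, products and limits. This proves the first assertion.

If $LT-I$ is compact, (6) gives $|v|\le\|L\|\,|\hat T(\xi,x)v|$.

(c) In the scalar Calkin algebra, $SO$ and the $C_k$ generate a commutative Banach algebra. A character restricts to a point of $M$ on $SO$. On the convolutions it is either zero or evaluation of the symbol at some $x\in\mathbb R$. In the latter case the point lies in $\Delta$, because $aC_k$ is compact for $a\in C_0$. By Gelfand's theorem, $I+J$ is therefore Fredholm whenever $\det(I+\hat J)$ has no zeros.

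Put $L_0=A_+^{-1}P+A_-^{-1}Q$. Then $\hat T^{-1}-\hat L_0\in C_0(\Delta\times\mathbb R)^{n\times n}$. Symbols of elements of $\mathfrak J$ are dense in this space, so we can choose $L\in L_0+\mathfrak J$ with $\hat L$ uniformly close to $\hat T^{-1}$. Then $LT$ and $TL$ lie in $I+\mathfrak J$ and have invertible symbols. Both are Fredholm, so $T$ is. ∎

**Lemma 5.** *Let $k\in L^1$, and let $K_\delta$ be convolution with $\delta k(\delta s)$. Let $B$ be a bounded measurable function tending to $0$ at infinity, or $B=a(U_g-I)$ with $a\in SO$. Then $\|BK_\delta\|+\|K_\delta B\|\to0$ as $\delta\to0$.*

*Proof.* We may assume $k\in C_c^1$. For a compactly supported function $B$, Hölder's inequality gives $\|BK_\delta\|=O(\delta^{1/p})$. Approximation handles all functions tending to $0$.

The kernel of $f\mapsto(K_\delta f)\circ g-K_\delta f$ is $O(\delta^2)$ and supported in $|s-t|\le C/\delta$, so this operator has norm $O(\delta)$. Since $(g')^{1/p}-1\in C_0$, we get $(U_g-I)K_\delta\to0$. Duality treats products in the other order. Finally,
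$$a(U_g-I)=(U_g-I)a+(a-a\circ g)U_g,\tag{7}$$
and $a-a\circ g\in C_0$. ∎

## 3. Proof of Theorem 1

**Triples.** A *triple* $(A_+,A_-,t)$ consists of invertible elements $A_\pm$ of $\mathfrak F$ and a continuous map $t:\Delta\times\mathbb R\to GL_n(\mathbb C)$ such that $t-\hat A_\pm\to0$ uniformly as $x\to\pm\infty$. Triples form a group under componentwise multiplication.

Given a triple, a suitable $J$ in (1) makes $\hat T$ arbitrarily close to $t$. Put
$$\operatorname{ind}(A_+,A_-,t)=\operatorname{Ind}T\quad\text{whenever}\quad\|t^{-1}\hat T-I\|_\infty<1.$$
These operators $T$ form a convex set and are Fredholm by Lemma 4, so ind is well defined. Taking close approximations shows that it is a locally constant homomorphism.

**Normalized operators.** Call an invertible element $N$ of $\mathfrak F$ *normalized* if $\hat N(\cdot,0)=I$. Define
$$\iota(N)=\operatorname{ind}\big(N,I,\hat N(\xi,\max(x,0))\big).$$
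This is a locally constant homomorphism, invariant under conjugation by $GL_n(SO)$. Since $\operatorname{ind}(N,N,\hat N)=\operatorname{Ind}N=0$,
$$\operatorname{ind}\big(I,N,\hat N(\xi,\min(x,0))\big)=-\iota(N).\tag{8}$$

Let $\Pi=1_{(0,\infty)}(D)$ be the Riesz projection. Fix a smooth $q_0$ equal to $1_{(0,\infty)}$ outside $[-1,1]$, and put $P_\delta=q_0(D/\delta)$. The norm of $\Pi-P_\delta$ does not depend on $\delta$. If $\hat k=1$ on $[-1,1]$, then
$$\Pi-P_\delta=K_\delta(\Pi-P_\delta)=(\Pi-P_\delta)K_\delta.\tag{9}$$

**Lemma 6.** *If $N$ is normalized, then $[N,\Pi]$ is compact and $\iota(N)=\operatorname{Ind}(N\Pi+I-\Pi)$.*

*Proof.* Approximate $N-I$ by finite sums, and subtract a small $SO$ function to make their symbols vanish at $x=0$. The resulting sums have the form $b+\sum a_g(U_g-I)$ with $b\in C_0$. By (9) and Lemma 5, both products of $N-I$ with $\Pi-P_\delta$ tend to zero.

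Hence $[N,\Pi]=\lim[N,P_\delta]$ is compact. Also $N\Pi+I-\Pi=\lim(NP_\delta+I-P_\delta)$ belongs to $NP+Q+\mathfrak J$, and its symbol is $\hat N(\xi,\max(x,0))$. ∎

We record three consequences.

First, the Gohberg–Krein index formula [13] gives, for invertible $b\in I+C_0^{n\times n}$,
$$2\pi\iota(b)=-[\arg\det b]_{-\infty}^\infty.\tag{10}$$

Second, $\iota(U_g)=0$. Indeed, complex conjugation exchanges $U_g\Pi+I-\Pi$ and $U_g(I-\Pi)+\Pi$, and their product is $U_g$ modulo compact operators.

Third, let $\mathcal K$ be the compact operators on $L^p(\mathbb R)$ and $\mathcal T=\mathcal K+\mathbb C\Pi+\mathbb CI$. The usual description of a Toeplitz index as a relative index of idempotents gives
$$[\Pi]-[N^{-1}\Pi N]=\iota(N)\in\mathbb Z=K_0(\mathcal K)\subset K_0(\mathcal T).\tag{11}$$

**Definition of $W_R$.** Let $A$ be invertible in $\mathfrak F$. By Tietze's theorem and the connectedness of $GL_n(\mathbb C)$, there is $m\in GL_n(SO)$ with $m|_\Delta=\hat A(\cdot,0)$. Put
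$$W_R(A)=[\arg\det m]_{-R}^R-2\pi\iota(m^{-1}A).$$
By (10), this is independent of $m$ up to $o(1)$.

The first two rules in (2) follow from the properties of $\iota$. For the third, choose $b\in SO^{n\times n}$ extending $\hat B(\cdot,0)$ and take $m=e^b$. The path $e^{-rb}e^{rB}$ consists of normalized operators, so $\iota(e^{-b}e^B)=0$.

**Triples without shifts.** Let $m_\pm\in GL_n(SO)$. For a triple $(m_+,m_-,t)$, put $\nu_t(\xi)=[\arg\det t(\xi,\cdot)]_{-\infty}^\infty$. We claim that
$$2\pi\operatorname{ind}(m_+,m_-,t)=\lim_{R\to\infty}\big[\arg\det m_--\arg\det m_++\nu_t\big]_{-R}^R.\tag{12}$$

The map $\xi\mapsto m_-(\xi)^{-1}t(\xi,\cdot)$ takes values in the space of paths $\overline{\mathbb R}\to GL_n(\mathbb C)$ starting at $I$. It extends to a neighbourhood of $\Delta$ by Tietze's theorem. It then extends over the remaining compact interval, because the path space is path connected. So $t$ extends to a continuous invertible function on $M\times\overline{\mathbb R}$ with $t(\cdot,-\infty)=m_-$.

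Put $\tilde m=t(\cdot,\infty)$. The triples $(t(\cdot,r),m_-,t(\xi,\min(x,r)))$, $r\in\overline{\mathbb R}$, join $(\tilde m,m_-,t)$ to $(m_-,m_-,m_-)$, whose index is zero. Therefore $\operatorname{ind}(m_+,m_-,t)=\iota(m_+\tilde m^{-1})$. Since $[\arg\det\tilde m]_{-R}^R=[\arg\det m_-+\nu_t]_{-R}^R$, formula (10) gives (12).

**Conclusion.** The operator $T$ is Fredholm by Lemma 4. Write $A_\pm=m_\pm N_\pm$ with $N_\pm$ normalized, and put $t=\hat T\hat N_\pm^{-1}$ for $\pm x\ge0$. Then $\nu_t=\nu$, and
$$(A_+,A_-,\hat T)=(m_+,m_-,t)\,\big(N_+,I,\hat N_+(\xi,\max(x,0))\big)\,\big(I,N_-,\hat N_-(\xi,\min(x,0))\big).$$
Now (8) and (12) give (3). ∎

## 4. Proof of Theorem 2

In Sections 4–6, $G$ is admissible. Let $Y$ be a compact right $G$-space. Consider finite formal sums $A=\sum a_gu_g$ with $a_g\in C(Y)^{n\times n}$, multiplied by the rule $(au_g)(bu_h)=a\,b(\cdot\,g)u_{gh}$. Define $A(y)$ by (4).

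Let $\mathcal A_n(Y)$ be the completion in the norm $\sup_y\|A(y)\|$, and let $\mathcal A=\mathcal A_1$. Thus $\mathcal A(\mathrm{point})=\mathcal B$. For every element, $A(y)$ and its adjoint are strongly continuous in $y$, and the coefficients $a_g(y)=A(y)_{e,g}$ are bounded by $\|A\|$.

For finite $F\subset G$ put $\phi_F(g)=|F\cap Fg^{-1}|/|F|$. The next lemma uses the Følner averaging familiar from transference [14] and from [7].

**Lemma 7.**

(a) *Let $Z$ be an isometric representation of $G$ on $L^p(\Omega,\mathbb C^n)$, and let $\pi:\Omega\to Y$ be measurable. Suppose $Z_g(a\circ\pi)Z_g^{-1}=a(\pi(\cdot)g)$ for all $a\in C(Y)^{n\times n}$. Then $Z(A)=\sum(a_g\circ\pi)Z_g$ extends to a contractive homomorphism on $\mathcal A_n(Y)$.*

(b) *For finite sums, $\|A\|\le\sup_y\|1_FA(y)1_F\|+\sum_g(1-\phi_F(g))\|a_g\|_\infty$.*

(c) *If all $A(y)$ have uniformly bounded inverses, then $A$ is invertible in $\mathcal A_n(Y)$.*

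*Proof.* Put $E=L^p(\Omega,\mathbb C^n)$. Define contractions $i:E\to\ell^p(G,E)$ and $j:\ell^p(G,E)\to E$ by
$$(if)(h)=|F|^{-1/p}1_F(h)Z_hf,\qquad jv=|F|^{-1/p'}\sum_{h\in F}Z_h^{-1}v(h).$$
Then $ji=I$.

Let $B(y)$ be a bounded strongly continuous family with entries $B(y)_{h,hg}=b_g(yh)$. Let $\mathbf B$ be multiplication by $B(\pi(\cdot))$ on $\ell^p(G,E)=L^p(\Omega,\ell^p(G,\mathbb C^n))$. Direct substitution gives
$$j\mathbf Bi=Z(B_F),\qquad B_F=\sum_g\phi_F(g)b_gu_g,$$
and $B_F$ is a finite sum. Hence $\|Z(B_F)\|\le\sup_y\|1_FB(y)1_F\|$. Taking $B=A$ and Følner sets $F$ proves (a). The representations $A\mapsto A(y)$ are themselves of this type, with $\Omega=G$, which proves (b).

For finite sums the definitions also give
$$\|\mathbf Ai-iZ(A)\|\le\sum_g\|a_g\|_\infty d_g^{1/p},\qquad\|j\mathbf A-Z(A)j\|\le\sum_g\|a_g\|_\infty d_g^{1/p'},$$
where $d_g=|Fg\triangle F|/|F|$. So for every $A\in\mathcal A_n(Y)$ both left sides tend to zero along Følner sets, uniformly in $Z$.

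In (c), the family $B(y)=A(y)^{-1}$ is strongly continuous. It inherits from $A$ the relation $B(yk)_{h,h'}=B(y)_{kh,kh'}$, so it has the form above. The estimates then give $B_FA\to I$ and $AB_F\to I$. ∎

Now take $Y=M$, on which $G$ acts fixing $\Delta$ pointwise. By Baire's theorem, the points $s\in\mathbb R$ with trivial stabilizer are dense in $M$. Fix one.

Choose a Schwartz function $\psi$ with $\|\psi\|_p=1$ and spectrum in $[1,2]$. Put $\psi_\delta(t)=\delta^{-1/p}\psi((t-s)/\delta)$. For finitely supported $v:G\to\mathbb C^n$, put
$$f^v_\delta=\sum_hv(h)U_h^{-1}\psi_\delta.$$
Since $h$ is $C^1$, the function $U_h^{-1}\psi_\delta$ differs by $o(1)$ in $L^p$ from
$$(\delta h'(s))^{-1/p}\,\psi\Big(\frac{t-sh}{\delta h'(s)}\Big).$$
These packets concentrate at the distinct points $sh$, and their frequencies tend to $+\infty$. Consequently $\|f_\delta^v\|\to\|v\|$ and $f^v_\delta\to0$ weakly. In norm,
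$$Qf^v_\delta\to0,\qquad Jf^v_\delta\to0\ \ (J\in\mathfrak J),\qquad Af^v_\delta-f_\delta^{A(s)v}\to0\tag{13}$$
for finite sums $A$.

Thus $\|A(s)\|$ is at most the norm of $A$ on $X$. With Lemma 7(a), this identifies $\mathcal A_n(M)$ isometrically with $\mathfrak F_G$, and (13) extends to all $A\in\mathfrak F_G$.

Apply this with $G=G_+$. We get $\|Tf_\delta^v\|\to\|A_+(s)v\|$. In particular $\|A_+\|\le\|T\|$, and negative frequencies give $\|A_-\|\le\|T\|$. So the operators in Theorem 2 form a closed algebra.

If $T$ is Fredholm with regularizer $L$, we also get $\|v\|\le\|L\|\,\|A_+(s)v\|$. The adjoint $T^*$ has the form (1) on $L^{p'}$, with coefficients $A_\pm^*$, so the same bound holds for $A_+(s)^*$. Strong continuity extends both bounds to all of $M$. By Lemma 7(c), $A_+$ is invertible in $\mathfrak F_{G_+}$. Negative frequencies treat $A_-$, and Lemma 4(b) treats the symbol.

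Conversely, suppose $A_\pm$ are invertible on $X$. Applying what we just proved to the operators $A_\pm P+A_\pm Q$ shows that $A_\pm^{-1}\in\mathfrak F_{G_\pm}$. Lemma 4(c) finishes the proof. ∎

From now on we identify $\mathcal B\subset\mathcal A(\overline{\mathbb R})\subset\mathcal A(M)$ with algebras of operators on $L^p(\mathbb R)$.

## 5. Three K-theoretic facts

**Lemma 8.** *The number $\rho(u,v)$ does not depend on the path.*

*Proof.* For amenable $G$, the norm of a convolution operator on $\ell^2(G)$ is at most its norm on $\ell^p(G)$ (Herz [15]). So $\mathcal B$ maps continuously to $C^*(G)$, preserving $\tau$ and $\varepsilon$. By Bott periodicity, the integral defining $\rho$ over a loop equals $2\pi i(\tau_*-\varepsilon_*)(z)$ for some $z\in K_0(C^*(G))$.

The group $G$ is torsion-free, since it consists of increasing maps. The assembly map $K_0(BG)\to K_0(C^*(G))$ is onto by Higson–Kasparov [16]. On its image $\tau_*=\varepsilon_*$, by Atiyah's $L^2$-index theorem; see [17, §6.3]. ∎

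We next work on $L^p(\mathbb R_t\times\mathbb R_s)$. For a closed unital algebra $\mathcal C$ of operators on $L^p(\mathbb R_s)$, let $\mathcal K\otimes\mathcal C$ be the closed span of the elementary tensors.

Conditional expectations onto finite-dimensional spaces of step functions form an approximate identity of $\mathcal K$. So $\mathcal K\otimes\mathcal C$ is the closure of an increasing union of matrix algebras over $\mathcal C$. Hence, for every rank-one idempotent $\Lambda$,
$$B\mapsto\Lambda\otimes B\quad\text{induces}\quad K_*(\mathcal C)\cong K_*(\mathcal K\otimes\mathcal C).\tag{14}$$

**Proposition 9.** *If $A\in\mathcal A_n(\overline{\mathbb R})$ is invertible, then $[A]=[A(-\infty)]$ in $K_1(\mathcal A(\overline{\mathbb R}))$.*

*Proof.* Put $\mathcal I=\mathcal K\otimes\mathcal A(\overline{\mathbb R})$. The map $\min(t,s)$ is $G$-equivariant. By Lemma 7(a), the formula
$$\tilde A=\sum a_g(\min(t,s))\,U_g\otimes U_g$$
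therefore extends to a contractive homomorphism. Let $\chi_\pm$ be the indicators of the two half-lines. A second bounded homomorphism is
$$A^\flat=\chi_-\otimes A(-\infty)+\chi_+\otimes A.$$

On $\overline{\mathbb R}^2$, each $a_g(\min(t,s))$ is a uniform limit of sums of products $a(t)b(s)$. Its values at $t=-\infty$ and $t=\infty$ are $a_g(-\infty)$ and $a_g(s)$. Checking on such products shows that:

* $\tilde A$ multiplies $M_n(\mathcal I)$ into itself on both sides;
* $\tilde A$ commutes modulo $M_n(\mathcal I)$ with $m(D)\otimes I$ for $m\in\mathcal V$;
* both products of $\tilde A-A^\flat$ with $K_\delta\otimes I$ tend to zero, by Lemma 5.

Let $q_1(x)=\frac12+\frac1\pi\arctan x$ and $V_{\delta,r}=\exp(-2\pi ir\,q_1(D/\delta))$, acting in $t$. Then $V_\delta=V_{\delta,1}$ is the Laguerre shift
$$V_\delta f(t)=f(t)-2\delta\int_0^\infty e^{-\delta y}f(t-y)\,dy.$$
It satisfies $V_\delta\chi_+V_\delta^{-1}=\chi_+-\Lambda_\delta$, where $\Lambda_\delta$ is the rank-one idempotent with kernel $2\delta e^{-\delta(t+y)}\chi_+(t)\chi_+(y)$. Therefore
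$$A^\flat V_\delta(A^\flat)^{-1}V_\delta^{-1}=I+\Lambda_\delta\otimes\big(A\,A(-\infty)^{-1}-I\big).\tag{15}$$

The operator $V_\delta-I$ has the form $K_\delta$. By the third property, applied to $A$ and $A^{-1}$, the operator $\tilde AV_\delta\tilde A^{-1}V_\delta^{-1}$ differs from (15) by $o(1)$ in norm. The inverses of (15) are bounded uniformly in $\delta$. So for small $\delta$ the two operators define the same class in $K_1(\mathcal I)$.

The path $\tilde AV_{\delta,r}\tilde A^{-1}V_{\delta,r}^{-1}$, $0\le r\le1$, lies in $I+M_n(\mathcal I)$ and shows that this class is zero. Now apply (14). ∎

**Proposition 10.** *If $u\in GL_n(\mathcal B)$, then $W_R(u)=o(1)$.*

*Proof.* After multiplying by a constant matrix, $u$ is normalized, and we must show $\iota(u)=0$. We interpolate between the given action of $G$ and an action by translations.

*The interpolation.* For $\lambda>0$ and $y\ge0$ put $f_\lambda(y)=\log(1+\lambda(e^y-1))$. Then $f_\lambda\circ f_\mu=f_{\lambda\mu}$ and $|f_\lambda(y)-y|\le|\log\lambda|$. The derivative $f_\lambda'$ moves monotonically from $\lambda$ to $1$. For $g\in G$ and $s\in\mathbb R$, define $g_s\in\mathcal G$ by
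$$g_s(t)=\begin{cases}g(t),&t\le s,\\ g(s)+f_{g'(s)}(t-s),&t\ge s.\end{cases}$$
Then $h_{g(s)}\circ g_s=(h\circ g)_s$. Hence
$$(Z_gf)(t,s)=(g_s'(t)g'(s))^{1/p}f(g_s(t),g(s))$$
is an isometric representation of $G$. By Lemma 7(a), it extends to $\mathcal B$.

Put $g_\xi=g$ for $\xi\in\Delta_+$, and $g_\xi(t)=t+\omega_g(\xi)$ for $\xi\in\Delta_-$. As functions of $s\in M$, the maps $g_s$ are continuous locally uniformly, and $g_s'$ is continuous in the supremum norm. So $U_{g_s}$ and its adjoint are strongly continuous on $M$.

Moreover, $s\mapsto U_{g_s}\Pi U_{g_s}^{-1}-\Pi$ belongs to $C(M,\mathcal K)$. Its values are compact by Lemma 6. For continuity it suffices that $\|U_k\Pi U_k^{-1}-\Pi\|\to0$ as $\|k'-1\|_\infty\to0$. The singular kernel of $U_k\Pi U_k^{-1}$ is
$$\frac{k'(t)^{1/p}k'(y)^{1/p'}}{2\pi i\,(k(y)-k(t))}.$$
Expand it geometrically and apply Calderón's theorem [18]: the operator with kernel $(\omega(y)-\omega(t))^j/(y-t)^{j+1}$ has norm at most $C_p^{j+1}\|\omega'\|_\infty^j$ on $L^p$. This gives the required limit.

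*An idempotent.* The algebra $\mathcal I=\mathcal K\otimes\mathcal A(M)$ is the closed span of the operators $K(\cdot)(I\otimes U_h)$ with $K\in C(M,\mathcal K)$. By the continuity properties just proved, $Z_g$ multiplies $\mathcal I$ into itself on both sides and commutes with $\Pi\otimes I$ modulo $\mathcal I$. Thus
$$E=Z(u)^{-1}(\Pi\otimes I)Z(u)\in\Pi\otimes I+M_n(\mathcal I),$$
and $[E]-[\Pi\otimes I]$ defines a class in $K_0(\mathcal I)$.

*Evaluation at the ends.* For $\xi\in\Delta$, test operators on $f\otimes w$, with $w$ as in (6) and $x=0$. As in Lemma 4(b), this gives a contractive homomorphism $\mathrm{ev}_\xi$ on the closed algebra generated by $\mathcal I$, $\Pi\otimes I$ and the $Z_g$. It sends
$$K\otimes B\mapsto\hat B(\xi,0)K,\qquad\Pi\otimes I\mapsto\Pi,\qquad Z_g\mapsto U_{g_\xi}.$$

Choose a net $R_i\to\infty$ with $\pm R_i\to\xi_\pm$. If $B$ is an idempotent matrix over $\mathcal A(M)$, then $e^{2\pi iB}=I$. So (2) gives $\operatorname{tr}\hat B(\xi_+,0)=\operatorname{tr}\hat B(\xi_-,0)$. By (14), the maps $\mathrm{ev}_{\xi_+}$ and $\mathrm{ev}_{\xi_-}$ agree on $K_0(\mathcal I)$.

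Now $\mathrm{ev}_{\xi_+}E=u^{-1}\Pi u$. On the other hand $\mathrm{ev}_{\xi_-}E=\Pi$, because translations commute with $\Pi$. By (11), $\iota(u)=0$. ∎

## 6. Proof of Theorem 3

The orbit matrices are invertible by Section 4. Let $\mathcal D\subset\mathcal A_n(\overline{\mathbb R})$ be the dense subalgebra of finite sums whose coefficients are $C^1$ and constant near $\pm\infty$. For $B\in\mathcal A_n(\overline{\mathbb R})$, write $\partial\tau(B)=\tau(B(\infty))-\tau(B(-\infty))$, and define $\partial\varepsilon$ likewise.

**Step 1: variation of the integral.** For $B\in\mathcal D$ and $C\in\mathcal A_n(\overline{\mathbb R})$, put
$$\varphi(B,C)=\sum_g\int_{\mathbb R}\operatorname{tr}\big(b_g'(s)\,c_{g^{-1}}(sg)\big)\,ds.$$
This is bounded in $C$; let $\|B\|_1$ be its norm as a functional of $C$. For invertible $A\in\mathcal D$ we have $\int\theta_A=\varphi(A,A^{-1})$.

For $B_1,B_2\in\mathcal D$,
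$$\varphi(B_1B_2,C)=\varphi(B_1,B_2C)+\varphi(B_2,CB_1).\tag{16}$$
For monomials with $B_1=bU_g$, this is the product rule followed by the substitution $t=g(s)$ in the second term. Linearity and continuity give the general case. Taking $C=I$ gives
$$\varphi(B_1,B_2)+\varphi(B_2,B_1)=\partial\tau(B_1B_2).$$
Formula (16) also gives $\|B^k\|_1\le k\|B\|^{k-1}\|B\|_1$.

Let $A,H\in\mathcal D$ with $A$ invertible. Choose $B\in\mathcal D$ such that $Y=I-AB$ has norm less than $1$. Put $B_k=B\sum_{j<k}Y^j\in\mathcal D$. Then $AB_k=I-Y^k$ and $B_k\to A^{-1}$. The two identities yield
$$-\varphi(Y^k,HA^{-1})=\varphi(A,B_kHA^{-1})-\varphi(H,B_k)+\partial\tau(HB_k).$$
The left side tends to zero. Therefore
$$\frac d{dr}\Big|_{r=0}\int\theta_{A+rH}=\varphi(H,A^{-1})-\varphi(A,A^{-1}HA^{-1})=\partial\tau(HA^{-1}).\tag{17}$$

**Step 2: eventually constant coefficients.** For invertible $A\in\mathcal A_n(\overline{\mathbb R})$, the limit $W(A)=\lim W_R(A)$ exists, because $m$ can be chosen constant near $\pm\infty$. We claim that for invertible $A\in\mathcal D$,
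$$W(A)=\operatorname{Im}\Big(\int_{\mathbb R}\theta_A-\rho(A(-\infty),A(\infty))\Big).\tag{18}$$

Adding an identity block changes neither side. So by Proposition 9 and density, we may assume that a polygonal path $A_r$ of invertible elements of $\mathcal D$ joins $A(-\infty)$ to $A$. Its values at $\pm\infty$ show that $\rho$ is defined all along the path.

At the initial point both sides of (18) vanish, by Proposition 10. Put $L=\dot A_rA_r^{-1}$. By (2), (17) and Lemma 8, respectively,
$$\frac{dW}{dr}=\operatorname{Im}\partial\varepsilon(L),\qquad\frac d{dr}\int\theta_{A_r}=\partial\tau(L),\qquad\frac{d\rho}{dr}=\partial\tau(L)-\partial\varepsilon(L).$$
The two sides of (18) thus have the same derivative, which proves (18).

**Step 3: freezing the coefficients.** Let $\kappa_R$ be an odd $C^1$ function with $0\le\kappa_R'\le1$, equal to $s$ on $[0,R-1]$ and to $R$ on $[R+1,\infty)$. For a finite sum $C$, let $C^R$ have coefficients $c_g\circ\kappa_R$. If $A$ is regular, then $A^R\in\mathcal D$ and $A^R(\pm\infty)=A[\pm R]$. We compare (18) for $A^R$ with (5).

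*Invertibility.* For $c\in SO$ and $h\in G$,
$$\sup_s|c(\kappa_R(sh))-c(\kappa_R(s)h)|\to0.$$
Indeed, the two arguments coincide unless both lie within a fixed distance of $R$, or both of $-R$. Hence $(BC)^R-B^RC^R\to0$ for finite sums. Also $1_F(C^R(s)-C(\kappa_R(s)))1_F\to0$ uniformly in $s$, so Lemma 7(b) gives $\limsup\|C^R\|\le\|C\|$.

Choose a finite sum $B$ with $\|I-AB\|\le1/4$ and $\|I-BA\|\le1/4$. For large $R$, the corresponding norms for $A^R,B^R$ are at most $1/2$. So $A^R$ has the uniformly bounded inverse
$$(A^R)^{-1}=B^R\sum_{j\ge0}(I-A^RB^R)^j.\tag{19}$$

*The integral.* The coefficients of the $j$th term of (19) at $s$ involve the data only within distance $C(j+1)$ of $s$. Comparing with the same series for $A^{-1}$ gives, for some $c>0$,
$$|\theta_{A^R}(s)-\theta_A(s)|\le Ce^{-c(R-|s|)}\sum_g|a_g'(s)|,\qquad|s|\le R-1.$$
Both functions are $o(1)$ on $R-1\le|s|\le R+1$, and $\theta_{A^R}=0$ for $|s|\ge R+1$. Since $a_g'\in C_0$,
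$$\int_{\mathbb R}\theta_{A^R}=\int_{-R}^R\theta_A+o(1).\tag{20}$$

*The winding number.* Choose $m\in GL_n(SO)$ of class $C^1$ that equals $\sum a_g$ near $\pm\infty$. Then
$$N=m^{-1}A=I+b+\sum d_g(U_g-I),$$
where $b$ has compact support and $d_g'\in C_0$. For large $R$, the operator $N^R$ is normalized and
$$W(A^R)=[\arg\det m]_{-R}^R-2\pi\iota(N^R).$$
It remains to show that $\iota(N^R)=\iota(N)$ for large $R$.

The difference $N-N^R$ is a finite sum of terms $e_R(U_g-I)$. The functions $e_R$ are uniformly bounded, vanish on $[1-R,R-1]$, and satisfy $\|e_R'\|_\infty\to0$. By (7) and (9),
$$\|[e_R(U_g-I),\Pi-P_\delta]\|\le C\big(\|(U_g-I)K_\delta\|+\|K_\delta(U_g-I)\|+\|e_R'\|_\infty\big).$$

Fix $\delta$. The convolution kernel of $P_\delta$, multiplied by its variable, is a Schwartz function, so $\|[e_R,P_\delta]\|\le C_\delta\|e_R'\|_\infty$. Also $e_R[U_g,P_\delta]\to0$ in norm, because the commutator is compact. Letting $R\to\infty$ and then $\delta\to0$, Lemma 5 gives $[N^R,\Pi]\to[N,\Pi]$ in norm.

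The limit $[N,\Pi]$ is compact. Moreover $(N^R)^{-1}\to N^{-1}$ strongly, since $N^R\to N$ strongly with uniformly bounded inverses. Hence
$$(N^R)^{-1}\Pi N^R=\Pi+(N^R)^{-1}[\Pi,N^R]\longrightarrow N^{-1}\Pi N$$
in norm. By (11), $\iota(N^R)=\iota(N)$ for large $R$.

Thus $W(A^R)=W_R(A)+o(1)$. Together with (18) and (20), this proves (5). ∎

## 7. Consequences and a counterexample

Suppose $G$ is admissible and commutative. Its dual $\hat G$ is compact and connected. Let $A$ be regular and invertible. By the Bohr–van Kampen theorem, for large $|s|$ there is a unique factorization
$$\det\sum_ga_g(s)z(g)=c\,z(k)\,e^{\psi_s(z)},\qquad z\in\hat G,$$
with $c\ne0$, $k\in G$, $\psi_s$ continuous and $\psi_s(1)=0$. Put $\eta_A(s)=\operatorname{Im}\int_{\hat G}\psi_s(z)\,dz$, using normalized Haar measure. For the cyclic groups of [4, 5], $\hat G$ is the unit circle.

**Corollary 11.** *In this case*
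$$W_R(A)=\operatorname{Im}\int_{-R}^R\theta_A-\eta_A(R)+\eta_A(-R)+o(1).$$

*Proof.* Factor the determinants along a path $w_r$ in the same way. The element $k$ stays constant. Then $\varepsilon(\dot ww^{-1})=\dot c/c$ and $\tau(\dot ww^{-1})=\dot c/c+\int\dot\psi\,dz$. Insert these in (5). ∎

**Example.** Let $U$ be translation by $1$ and $A=I+aU+bU^{-1}$, with $a\in C_c^1(0,1)$ and $b\in C_c^1(1,2)$. Suppose $d(s)=1-a(s)b(s+1)$ has no zeros. For $0\le s<1$, the matrix $A(s)$ is the identity apart from one $2\times2$ block of determinant $d(s)$. So $A$ is invertible, $\int\theta_A=\int_0^1d'/d$, and
$$\operatorname{Ind}(AP+Q)=-\tfrac1{2\pi}[\arg d]_0^1.$$
This can be any integer, although the symbol and the coefficient of $I$ are identically $1$. So the integral in (5) is already needed for scalar trinomials.

**Corollary 12.** *Let $\gamma=1/2-1/p$. Let $C_\pm\in\mathfrak F$ have spectral radius less than $1$, and suppose $\|\hat C_\pm(\xi,x)\|<1$ everywhere. Then $(I-C_+)P+(I-C_-)Q$ is Fredholm of index zero.*

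*Proof.* Here $0\le q\le1$. So Lemma 4(c) applies with $\mu C_\pm$ in place of $C_\pm$ for all $0\le\mu\le1$. This gives a path of Fredholm operators to $I$. ∎

The main theorem of [1] is the case $n=1$, $C_+=cU_\alpha$, $C_-=dU_\beta$. The spectral radius condition follows from [1, Lemma 2.7], applied to $\lambda c$ and $\lambda d$ with $|\lambda|\le1$.

**Proposition 13.** *For $p=2$ and $n=1$ there is a finite sum $A\in\mathfrak F$ that is Fredholm but not invertible. Hence the criterion of Theorem 2 fails for $T=AP+AQ$ when no condition is placed on the groups.*

*Proof.* We use the restricted spectral gap of Bourgain–Yehudayoff, in the form [19, Corollary C]. Every neighbourhood of the identity in $SL_2(\mathbb R)$ contains a finite set $\Sigma$ such that, for the Möbius action,
$$H=\frac1{2|\Sigma|}\sum_{g\in\Sigma}(U_g+U_g^{-1})$$
has norm at most $1/2$ on a closed subspace of finite codimension in $L^2[0,1]$.

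Choose $\chi\in C_c(0,1)$ with $0\le\chi\le1$, and a unit vector $f$ with $\chi f=f$. Take the neighbourhood so small that $\langle Hf,f\rangle>3/4$ and no $g\in\Sigma$ has a pole in $[0,1]$. Replacing each $g$ by an element of $\mathcal G$ that agrees with it on $[0,1]$ changes neither $\chi U_g\chi$ nor its adjoint. So $\chi H\chi$ is a finite sum in $\mathfrak F$.

This operator is self-adjoint, its essential norm is at most $1/2$, and the top $\lambda$ of its spectrum exceeds $3/4$. Take $A=\lambda I-\chi H\chi$. ∎

## References

Items 1–5 are by A. Yu. Karlovich, Yu. I. Karlovich and A. B. Lebre.

1. On a weighted singular integral operator with shifts and slowly oscillating data, arXiv:1501.03744.
2. The index of weighted singular integral operators with shifts and slowly oscillating data, *J. Math. Anal. Appl.* 450 (2017).
3. Necessary Fredholm conditions for weighted singular integral operators with shifts and slowly oscillating data, *J. Integral Equations Appl.* 29 (2017), 365–399.
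4. Semi-Fredholmness of weighted singular integral operators with shifts and slowly oscillating data, arXiv:1705.10247.
5. Criteria for $n(d)$-normality of weighted singular integral operators with shifts and slowly oscillating data, *Proc. London Math. Soc.* 116 (2018).
6. G. Fernández-Torres, Yu. Karlovich, Two-sided and one-sided invertibility of Wiener-type functional operators with a shift and slowly oscillating data, *Banach J. Math. Anal.* 11 (2017), 554–590.
7. A. Antonevich, A. Lebedev, *Functional Differential Equations I*, Longman, 1994.
8. Yu. Karlovich, I. Loreto-Hernández, $C^*$-algebra of nonlocal convolution type operators with piecewise slowly oscillating data, *J. Operator Theory* 73 (2015), 211–242.
9. A. Savin, B. Sternin, Elliptic theory for operators associated with diffeomorphisms of smooth manifolds, arXiv:1207.3017.
10. A. Connes, Cyclic cohomology and the transverse fundamental class of a foliation, in *Geometric Methods in Operator Algebras*, Longman, 1986.
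11. P. de la Harpe, G. Skandalis, Déterminant associé à une trace sur une algèbre de Banach, *Ann. Inst. Fourier* 34 (1984).
12. B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.
13. A. Böttcher, B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.
14. R. Coifman, G. Weiss, *Transference Methods in Analysis*, AMS, 1977.
15. C. Herz, The theory of $p$-spaces with an application to convolution operators, *Trans. Amer. Math. Soc.* 154 (1971), 69–82.
16. N. Higson, G. Kasparov, E-theory and KK-theory for groups which act properly and isometrically on Hilbert space, *Invent. Math.* 144 (2001), 23–74.
17. A. Valette, *Introduction to the Baum–Connes Conjecture*, Birkhäuser, 2002.
18. A. P. Calderón, Cauchy integrals on Lipschitz curves and related operators, *Proc. Nat. Acad. Sci. USA* 74 (1977), 1324–1327.
19. R. Boutonnet, A. Ioana, A. Salehi Golsefidy, Local spectral gap in simple Lie groups and applications, *Invent. Math.* 208 (2017); arXiv:1503.06473.
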